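\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\newtheorem*{THEC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\allowdisplaybreaks

\begin{document}

\title[Exact Cram\'er estimates]{Exact Cram\'er estimates for fractionally integrated stable processes with power drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact tail behaviour of the all-time maximum of a Riemann-Liouville $\a$-stable process with a negative power drift, for every order $\beta$ for which the process is defined. In the spectrally negative case, the factor in front of the exponential has three regimes, with a logarithmic correction at $\beta=1/\a$. This proves a conjecture of Profeta and Simon for $\beta>1/\a$ and disproves it in the rest of its range. We also compute the constant in the presence of positive jumps, and we extend their lower tail estimate for the integrated stable process to negative drifts.
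\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L$ be a non-deterministic strictly $\a$-stable L\'evy process with $\rho=\Pb[L_1>0]>0$, normalized by
$$\log\E[e^{\ii\lambda L_1}]=-(\ii\lambda)^\a e^{-\ii\pi\a\rho\,\mathrm{sgn}(\lambda)},\qquad\lambda\in\R.$$
It has no positive jumps exactly when $\a\in(1,2]$ and $\rho=1/\a$. Otherwise its L\'evy measure gives mass $c_{\a,\rho}\,y^{-\a}$ to $(y,\infty)$, where $c_{\a,\rho}=\Gamma(\a)\sin(\pi\a\rho)/\pi$. The Riemann-Liouville process
$$L^{(\beta)}_t=\int_0^t(t-s)^\beta\,dL_s,\qquad t\ge0,$$
is defined if and only if $\beta>-1/\a$. It is continuous in probability and self-similar with index $\beta+1/\a$, and $L^{(0)}=L$. For $\gamma\a>1$, we study the upper tail of
$$\M=\sup_{t\ge0}\{L^{(\beta)}_t-t^{\beta+\gamma}\}.$$
Since the paths are irregular when $\beta<0$ and $\a<2$, suprema are always taken over a countable dense set of times. By continuity in probability the choice of this set is a.s.\ irrelevant, and for $\beta\ge0$ one gets the usual supremum.

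Suppose first that $L$ has no positive jumps, and set
\begin{equation}\label{N}
N=(\gamma+\beta)^{\frac{\a}{\a-1}}\,(1+\a\beta)^{\frac{\gamma+\beta-1-\a\beta}{(\a-1)(\gamma+\beta)}}\left(\frac{x}{\gamma\a-1}\right)^{\frac{\gamma\a-1}{(\a-1)(\gamma+\beta)}}.
\end{equation}
Profeta and Simon proved in Theorems A and B of \cite{PS} that, as $x\to\infty$,
\begin{equation}\label{known}
\Pb[\M>x]\sim\sqrt{\frac{\a-1}{\gamma\a-1}}\;e^{-(\a-1)N}\quad\text{if }\beta=0,
\end{equation}
and that $\log\Pb[\M>x]\sim-(\a-1)N$ if $\beta>0$. For $\a=2$ and $\beta\neq1/2$ they deduced an equivalent from the Gaussian results of H\"usler and Piterbarg \cite{HP}. For $\a<2$ they conjectured, in Remark 8 (c) of \cite{PS}, that $e^{(\a-1)N}\Pb[\M>x]$ is equivalent to a constant multiple of
\begin{equation}\label{conj}
N^{-\frac{\a\beta}{\a-1+\a\beta}}\quad\text{if }0<\beta<1-1/\a,\qquad\qquad N^{-1/2}\quad\text{if }\beta>1-1/\a.
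\end{equation}

Our main result gives the equivalent for all parameters. It involves a constant of Pickands type. Write $r_+^\beta=r^\beta\Un_{\{r>0\}}$. For $|\beta|<1/\a$, let $\{W_t,\,t\in\R\}$ be the process such that $\log\E[\exp(\ii\sum_j\lambda_jW_{t_j})]$ equals
\begin{equation}\label{W}
\int_\R\Big\{\Big(r_+^\beta+\ii\sum_j\lambda_j\big((r+t_j)_+^\beta-r_+^\beta\big)\Big)^\a-r_+^{\a\beta}-\ii\sum_j\lambda_j\big((r+t_j)_+^{\a\beta}-r_+^{\a\beta}\big)\Big\}\,dr.
\end{equation}
This is a linear fractional stable motion, exponentially tilted and recentred. Its existence is part of Lemma \ref{LLT} below. We set
\begin{equation}\label{H}
\cH_{\a,\beta}=\lim_{\delta\to0}\;\delta^{-1}\,\Pb[W_{j\delta}\le0\ \text{ for all }j\in\Z].
\end{equation}

\begin{THEA}
Assume that $L$ has no positive jumps and that $\gamma\a>1$. Let $x\to\infty$, with $N$ given by \eqref{N}.

\medskip

{\em (a)} If $-1/\a<\beta<1/\a$, the limit \eqref{H} exists in $(0,\infty)$ and
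$$\Pb[\M>x]\;\sim\;\frac{\cH_{\a,\beta}\,(1+\a\beta)^{\frac{1}{1+\a\beta}}}{\sqrt{(\a-1)(1+\a\beta)(\gamma\a-1)}}\;N^{-\frac{\a\beta}{1+\a\beta}}\,e^{-(\a-1)N}.$$

{\em (b)} If $\beta=1/\a$, then
$$\Pb[\M>x]\;\sim\;\sqrt{\frac{\log N}{4\pi\a(\gamma\a-1)N}}\;e^{-(\a-1)N}.$$

{\em (c)} If $\beta>1/\a$, then
$$\Pb[\M>x]\;\sim\;\sqrt{\frac{\a\beta\gamma-\beta-\gamma+1}{2\pi(\a-1)(\a\beta-1)(\gamma\a-1)N}}\;e^{-(\a-1)N}.$$
\end{THEA}

The transition thus occurs at $1/\a$ and not at $1-1/\a$. For every $\a\in(1,2)$, the conjecture \eqref{conj} is true when $\beta>1/\a$ and false for all the other values of $\beta$ that it covers. For $\a=2$, part (b) confirms the form predicted in Remark 8 (a) of \cite{PS}, and shows that the power of the logarithm left open there is $1/2$. This Gaussian case is also within the scope of the methods of \cite{DHL}. The estimate \eqref{known} is the case $\beta=0$ of part (a), because $\cH_{\a,0}=\a-1$. We have no closed formula for $\cH_{\a,\beta}$ when $\beta\ne0$. For $\a=2$, finding one amounts to computing the classical Pickands constants, see Remark \ref{rem}.

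The threshold has a simple explanation. In logarithmic time, $L^{(\beta)}$ becomes a moving average whose kernel is the $(1/\a)$-th power of a probability density behaving like $r^{\a\beta}$ at zero. Under an exponential change of measure, the increments are governed by the Fisher information of this density, which is finite if and only if $\a\beta>1$. The same three regimes are familiar in the estimation of a location parameter \cite{IH}.

Our proof does not use the Markovian and association arguments of \cite{PS}. It follows the general scheme of Pickands \cite{Pic}, with a discrete approximation in the spirit of Albin \cite{A98} and Albin and Choi \cite{AC}. On the grid we decompose according to the position of the maximum and change the measure, as Dieker and Yakir \cite{DY} do for fractional Brownian motion. Formula \eqref{H} is the analogue of their Proposition 4, and we refer to \cite{DEH} for other non-Gaussian Pickands constants. The light tail of the supremum of totally skewed stable processes, including smooth moving averages, was studied by Albin \cite{A96,A98,A99}. As far as we know, these works do not treat the present curved boundary. The main technical step here is Lemma \ref{block}, a maximal inequality which has the exact polynomial order and holds for all $\beta>-1/\a$.

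\medskip

When $L$ has positive jumps, \cite{PS} gives an equivalent for $\beta=0$ and the order of magnitude for $\beta>0$. The missing constant follows quickly from a general theorem of Rosi\'nski and Samorodnitsky \cite{RS}, and we include it to complete the picture.

\begin{THEB}
Assume that $L$ has positive jumps and that $\gamma\a>1$. If $-1/\a<\beta<0$, then $\M=\infty$ a.s. If $\beta\ge0$, then
$$\Pb[\M>x]\;\sim\;c_{\a,\rho}\,\mathcal K\;x^{\frac{1-\gamma\a}{\gamma+\beta}},\qquad x\to\infty,$$
where, with the conventions $0^0=1$ and $\gamma/0=\infty$,
$$\mathcal K=\frac{\beta^{\a\beta}}{(\gamma+\beta)^{\a\beta+2}}\int_0^{\gamma/\beta}w^{\frac{\gamma\a-1}{\gamma+\beta}-1}(1+w)^{\a(\beta-1)}\big(\gamma+\beta(\gamma+\beta-1)w\big)\,dw.$$
\end{THEB}

Our last result concerns lower tails. The following estimate was obtained in \cite{PSInt} for $\mu=0$ and in Theorem C of \cite{PS} for $\mu>0$. The case $\mu<0$ was left open in \cite{PS}. It is related to the Burgers equation, see Section 4.1 of \cite{AS}, where the removal of a parabolic drift for $\a>1$ is mentioned without proof. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

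\begin{THEC}
Assume $\gamma\a>1$ and $\rho\in(0,1)$. For every $\mu\in\R$, as $\eps\to0$,
$$\Pb\Big[\sup_{0\le t\le1}\{L^{(1)}_t+\mu t^{1+\gamma}\}\le\eps\Big]\;\asymp\;\eps^{\frac{\a\rho}{(\a+1)(\a(1-\rho)+1)}}.$$
\end{THEC}

In all the proofs we write
$$X=L^{(\beta)},\qquad H=\beta+1/\a,\qquad H'=\gamma-1/\a,\qquad\kappa=\beta+\gamma=H+H',$$
and $c,C$ denote positive constants which may change from line to line.

\section{Proof of Theorem A}

In this section $L$ has no positive jumps and $a=\a\beta\in(-1,\infty)$. The large parameter is $N$, and inequalities involving $N$ are meant for $N$ large enough.

\subsection{Reduction to a stationary process}

Extend $L$ to a two-sided L\'evy process. We have $\E[e^{zL_1}]=e^{z^\a}$ for $\Re z\ge0$, with the principal branch. Approximation by step functions gives
\begin{equation}\label{Lap}
\E\Big[\exp\int\phi\,dL\Big]=\exp\int\phi(s)^\a\,ds
\end{equation}
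for every complex $\phi\in L^\a(\R)$ with $\Re\phi\ge0$. By an exponential change of time, the process $Y_t=(1+a)^{1/\a}e^{-Ht}X_{e^t}$, $t\in\R$, has the law of the stationary process $\int f(t-s)\,dL_s$, where
$$f=p^{1/\a},\qquad p(r)=(1+a)(1-e^{-r})^ae^{-r}\,\Un_{\{r>0\}}.$$
We identify the two processes. Observe that $p$ is a probability density.

Define $s_*$ by $s_*^\kappa=xH/H'$. A direct computation shows that for $s=s_*e^t$,
$$(1+a)^{1/\a}s^{-H}(x+s^\kappa)=\a N^{1-1/\a}g(t),\qquad g(t)=\frac{H'e^{-Ht}+He^{H't}}{\kappa}.$$
Setting $\zeta_t=N^{1/\a}Y_t-\a N$ and $v(t)=\a N(g(t)-1)$, we get by stationarity
$$\Pb[\M>x]=P_N:=\Pb\Big[\sup_{t\in\R}\{\zeta_t-v(t)\}>0\Big].$$
We have $g(0)=1$, $g'(0)=0$, $g''(0)=HH'$ and $\inf g''>0$. Hence
\begin{equation}\label{v}
v(t)\ge cNt^2\ \text{ on }\R,\qquad|v'(t)|\le CN|t|\ \text{ on }[-1,1],\qquad v(s/\sqrt N)\to bs^2/2
\end{equation}
locally uniformly in $s$, where $b=\a HH'=(1+a)(\gamma\a-1)/\a$.

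The local time scale and the normalizing factors will be
$$h=\begin{cases}((1+a)N)^{-1/(1+a)}&\text{if }a<1,\\(N\log N)^{-1/2}&\text{if }a=1,\\N^{-1/2}&\text{if }a>1,\end{cases}\qquad\pi_N=\frac{e^{-(\a-1)N}}{\sqrt{2\pi\a(\a-1)N}},\qquad\Pi_N=\frac{\pi_N}{h\sqrt N}.$$
Set $m(r)=1+1/r$. Since $p(r)\le Cr^a$ and $p$ decays exponentially, in the three cases we have
\begin{equation}\label{h}
h\sqrt N\le1,\qquad Nh^{1+a}\le C,\qquad Nh^2\int_h^\infty p\,m^2\,dr\le C.
\end{equation}
The function $\chi(r)=f'(r)/f(r)=\beta/(e^r-1)-1/\a$ satisfies $|\chi|\le Cm$ and $|\chi'|\le Cm^2$ on $(0,\infty)$. Therefore
\begin{equation}\label{ker}
|f^{(j)}(r+t)|\le Cf(r)\,m(r)^j\qquad\text{for }j=0,1,2\text{ and }|t|\le\min(1,r/2).
\end{equation}
We will also need the following one-dimensional bounds.

\begin{lemma}\label{one}
For all $w\in\R$,
\begin{equation}\label{re}
\Re(1+\ii w)^\a-1\le-c\min(w^2,|w|^\a).
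\end{equation}
If $n\ge1$ and $S$ has the law of $n^{1/\a}L_1$, then $\Pb[S>y]\le Cn^{-1/2}e^{n-y}$ for all $y\in\R$.
\end{lemma}

\begin{proof}
Under $e^{S-n}\cdot\Pb$, the variable $S$ has a density, with Fourier transform $\exp(n((1+\ii w)^\a-1))$. So the left-hand side of \eqref{re} is negative for $w\neq0$. It is equivalent to $-\a(\a-1)w^2/2$ at zero and to $\cos(\pi\a/2)|w|^\a$ at infinity, which gives \eqref{re}. By Fourier inversion the above density is at most $Cn^{-1/2}$. Integrating it against $e^{n-s}\,ds$ over $(y,\infty)$ gives the second claim.
\end{proof}

\subsection{The local behaviour at a high level}

Fix real numbers $t_0=0,t_1,\dots,t_k$. Let $\cZ$ be the set of $z\in\mathbb C^{k+1}$ with $\sum_jz_j=1$ such that, for some $|\varphi|\le\pi/4$, all the $e^{\ii\varphi}z_j$ have non-negative real part. The function
$$\Phi_z(y_j)=\Big(\sum_{j=0}^kz_jy_j\Big)^\a-\sum_{j=0}^kz_jy_j^\a$$
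is continuous in $(z,y)\in\cZ\times[0,\infty)^{k+1}$ and homogeneous of degree $\a$ in $y$. Set
$$\Lambda_N(z)=N\int_\R\Phi_z\big(f(r+ht_j)\big)\,dr,\qquad Q(z)=\Big(\sum_jz_jt_j\Big)^2-\sum_jz_jt_j^2,$$
and
$$\Lambda(z)=\begin{cases}\int_\R\Phi_z\big((r+t_j)_+^\beta\big)\,dr&\text{if }a<1,\\[2pt]\sigma^2Q(z)/2&\text{if }a\ge1,\end{cases}\qquad\sigma^2=\begin{cases}\frac{\a-1}{\a}&\text{if }a=1,\\[2pt]\frac{(\a-1)(a+1)}{\a(a-1)}&\text{if }a>1.\end{cases}$$

\begin{lemma}\label{cum}
The function $\Lambda$ is continuous on $\cZ$, and $\Lambda_N(z_N)\to\Lambda(z)$ whenever $z_N\to z$ in $\cZ$.
\end{lemma}

\begin{proof}
All the estimates are uniform for $z$ in a bounded subset of $\cZ$. Fix $K$ large. For $r\ge Kh$, \eqref{ker} gives $f(r+ht_j)=f(r)(1+\eps_j)$, where $\eps_j=ht_j\chi(r)+O(h^2m(r)^2)$ is small. We expand $\Phi_z(1+\eps_j)$ to the second order. The terms of order zero and one cancel, and we obtain
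\begin{equation}\label{tay}
\Phi_z\big(f(r+ht_j)\big)=\frac{\a(\a-1)}{2}\,h^2p(r)\chi(r)^2\,Q(z)+O\big(h^3p(r)m(r)^3\big),\qquad r\ge Kh.
\end{equation}
For $r<Kh$ we simply use $|\Phi_z(f(r+ht_j))|\le C\sum_j(r+ht_j)_+^a$.

Suppose $a\ge1$. The range $r<Kh$ contributes $O(Nh^{1+a})=o(1)$ to $\Lambda_N$. The remainder in \eqref{tay} contributes $O(Nh^2)=o(1)$ if $a=1$. It contributes $o(1)$ if $a>1$ by dominated convergence, because $pm^2$ is integrable and $hm(r)$ is bounded on $r\ge Kh$. It remains to check that $\a(\a-1)Nh^2\int_{Kh}^\infty p\chi^2\to\sigma^2$. For $a=1$ this follows from $p(r)\chi(r)^2\sim2/(\a^2r)$ at zero and $2\log(1/h)\sim\log N$. For $a>1$ it follows from
$$\a^2\int_0^\infty p\chi^2\,dr=(1+a)\int_0^1\Big(\frac{au}{1-u}-1\Big)^2(1-u)^a\,du=\frac{a+1}{a-1}.$$

Suppose $a<1$. Then $\Lambda_N(z)=\int\Phi_z(f_h(s+t_j))\,ds$, where $f_h(s)=(Nh)^{1/\a}f(hs)\to s_+^\beta$. The integrand is bounded by $C\sum_j(s+t_j)_+^a$ for $s<K$. It is bounded by $Cs^{a-2}$ for $s\ge K$, by \eqref{tay} and the inequality $p(r)m(r)^2\le Cr^{a-2}$. The same bounds hold for the limiting integrand, and both claims follow by dominated convergence.
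\end{proof}

For $a\ge1$ we define $W_t=\sigma Zt-\sigma^2t^2/2$, with $Z$ standard normal. In all cases, the definition of $W$ then reads
\begin{equation}\label{cf}
\E\big[e^{\ii\sum_{j\ge1}\lambda_jW_{t_j}}\big]=e^{\Lambda(z)},\qquad z=\Big(1-\ii\sum_{j\ge1}\lambda_j,\ \ii\lambda_1,\dots,\ii\lambda_k\Big).
\end{equation}

\begin{lemma}\label{LLT}
The process $W$ exists. If $k\ge0$, if $t_1,\dots,t_k$ are non-zero and if $y_{j,N}\to y_j\in\R$ for $0\le j\le k$, then
$$\pi_N^{-1}\,\Pb\big[\zeta_0>y_{0,N},\ \zeta_{ht_j}-\zeta_0\le y_{j,N}\ \forall j\ge1\big]\;\to\;e^{-y_0}\,\Pb[W_{t_j}\le y_j\ \forall j\ge1].$$
\end{lemma}

\begin{proof}
Let $D=(\zeta_{ht_j}-\zeta_0)_{1\le j\le k}$, and let $\Pb^*$ be the probability $e^{\zeta_0+(\a-1)N}\cdot\Pb$. Fix $\lambda\in\R^k$, and write $\eps=w/\sqrt N$ for $w\in\R$. By \eqref{Lap} we have $\E^*[e^{\ii\eps\zeta_0+\ii\lambda\cdot D}]=e^{\psi_N(w)}$, where
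$$\psi_N(w)=N\int_\R\Big\{\Big((1+\ii\eps)f(r)+\ii\sum_{j\ge1}\lambda_j\big(f(r+ht_j)-f(r)\big)\Big)^\a-p(r)\Big\}dr-\ii\a\eps N.$$
For $|\eps|\le1$, define $z_N\in\cZ$ by $z_{N,j}=\ii\lambda_j/(1+\ii\eps)$ for $j\ge1$. Since each $f(\cdot+ht_j)^\a$ has integral one, homogeneity and Lemma \ref{cum} give, for fixed $w$,
$$\psi_N(w)=N\big((1+\ii\eps)^\a-1-\ii\a\eps\big)+(1+\ii\eps)^\a\Lambda_N(z_N)\;\to\;-\frac{\a(\a-1)}{2}w^2+\Lambda(z),$$
with $z$ as in \eqref{cf}.

We next dominate $e^{\psi_N}$. By \eqref{re} and homogeneity, the integrand in $\psi_N$ has non-positive real part. For $r\ge1$ it equals $p(r)((1+\ii\eps')^\a-1)$, with a real $\eps'=\eps+O(h)$ uniformly in $r$. Since $h\le N^{-1/2}$, there is $w_0\ge1$ such that $|\eps'|\ge|\eps|/2$ for $|w|\ge w_0$. Then \eqref{re} yields $\Re\psi_N(w)\le-c|w|^\a$ for $|w|\ge w_0$, uniformly in $N$.

Consider the finite measure on $\R^k$
\begin{align*}
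\nu_N(\cdot)&=\pi_N^{-1}e^{y_{0,N}}\,\Pb[\zeta_0>y_{0,N},\,D\in\cdot\,]\\
&=\sqrt{2\pi\a(\a-1)N}\;\E^*\big[e^{-(\zeta_0-y_{0,N})}\Un_{\{\zeta_0>y_{0,N},\,D\in\cdot\,\}}\big].
\end{align*}
By Fourier inversion in the variable $\zeta_0$ and dominated convergence,
$$\int e^{\ii\lambda\cdot u}\,\nu_N(du)=\sqrt{\frac{\a(\a-1)}{2\pi}}\int_\R\frac{e^{-\ii wy_{0,N}/\sqrt N}}{1+\ii w/\sqrt N}\,e^{\psi_N(w)}\,dw\;\to\;e^{\Lambda(z)}.$$
The limit is continuous in $\lambda$ and equals one at $\lambda=0$. By L\'evy's theorem, \eqref{cf} defines a consistent family of distributions, and $\nu_N$ converges weakly to the law of $(W_{t_j})_{j\ge1}$.

It remains to see that $W_t$ has no atom for $t\neq0$. This is clear if $a\ge1$. If $a<1$, the integrand in \eqref{W} has non-positive real part. Keeping only the range of $r$ between $0$ and $-t$, we find that $\E[e^{\ii\lambda W_t}]$ is integrable in $\lambda$.
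\end{proof}

\begin{lemma}\label{two}
There exist $\iota,\eps_0>0$ such that for all $y\in\R$ and $1\le|t|\le\eps_0/h$,
$$\Pb[\zeta_0>y,\ \zeta_{ht}>y]\le C\pi_N\,e^{-y-c|t|^\iota}.$$
Moreover, $\Pb[W_t>0]\le Ce^{-c|t|^\iota}$ for $|t|\ge1$.
\end{lemma}

\begin{proof}
Introduce the even function
$$d(s)=1-\int_\R\Big(\frac{f(r)+f(r+s)}{2}\Big)^\a dr\;\in\;[0,1/2].$$
The variable $\a N+(\zeta_0+\zeta_{ht})/2$ has the law of $n^{1/\a}L_1$ with $n=N(1-d(ht))$. By Lemma \ref{one}, the first probability is at most $C\pi_Ne^{-y-Nd(ht)}$.

Lemma \ref{cum} with $z=(1/2,1/2)$ gives $Nd(ht)\to c_0|t|^{2\iota}$ for fixed $t$, where $2\iota=\min(2,1+a)$. Here $c_0>0$, by strict convexity when $a<1$. Since $h$ decreases continuously to zero, $d$ is regularly varying at zero with index $2\iota$. Potter's bounds (Theorem 1.5.6 in \cite{BGT}) then give $d(ht)\ge|t|^\iota d(h)/2$ for $1\le|t|\le\eps_0/h$. This proves the first claim. The second one follows, because $\pi_N^{-1}\Pb[\zeta_{ht}>\zeta_0>0]\to\Pb[W_t>0]$ by Lemma \ref{LLT}.
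\end{proof}

\subsection{A maximal inequality}

We start with a crude fact, which needs some care only when $\beta<0$.

\begin{lemma}\label{mom}
For all $\lambda,T>0$, one has $\E[\exp(\lambda\sup_{[0,T]}X)]<\infty$.
\end{lemma}

\begin{proof}
By self-similarity we may take $T=1$. Set $U=\sup_{0\le s\le t\le2}(L_t-L_s)$. The process $L_t-\inf_{[0,t]}L$ is a submartingale, and by time reversal its value at $t=2$ has the law of $\sup_{[0,2]}L$. Two applications of Doob's inequality give $\E[e^{\lambda U}]\le16\,\E[e^{\lambda L_2}]<\infty$ for all $\lambda>0$. This settles the case $\beta\ge0$, where $X\le U$ on $[0,1]$ by an integration by parts.

For $\beta<0$, fix $\xi\in(-\beta,1/\a)$ and set $S=\sup_{0\le s<t\le1}(L_t-L_s)^+/(t-s)^\xi$. If $2^{-k-1}<t-s\le2^{-k}$, then $s$ and $t$ belong to one of the $2^k$ intervals $[j2^{-k},(j+2)2^{-k}]$, $0\le j<2^k$. By scaling,
$$\Pb[S>y]\le\sum_{k\ge0}2^k\,\Pb\big[U>2^{k(1/\a-\xi)}y/2\big],$$
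so that $S$ has all exponential moments. Finally, for each $t\in(0,1]$ we have a.s.
$$X_t=t^\beta L_t+|\beta|\int_0^tr^{\beta-1}(L_t-L_{t-r})\,dr\;\le\;CS.$$
The equality follows from Fubini's theorem, the integral converging in $L^1$ because $\beta+1/\a>0$.
\end{proof}

\begin{lemma}\label{block}
There is a constant $C$ with the following properties.

{\em (i)} For $N$ large and all $y\in\R$, one has $\Pb[\sup_{[0,h]}\zeta>y]\le C\pi_Ne^{-y}$.

{\em (ii)} For all $\tau,\eta\in(0,1]$ there exist $\delta_0,N_0>0$ such that, if $N\ge N_0$, if $\delta\le\delta_0$, if $y\in\R$ and if $\cG$ is a translate of $\delta h\Z$, then
$$\Pb\Big[\sup_{[0,\tau h]}\zeta>y,\ \max_{\cG\cap[0,\tau h]}\zeta\le y-2\eta\Big]\le C\tau^2\eta^{-2}\,\pi_Ne^{-y}.$$
\end{lemma}

\begin{proof}
The constants below do not depend on $\tau$ or $\eta$. By \eqref{ker}, we can fix $K\ge2$ such that
\begin{equation}\label{K}
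3h|f'(r+t)|\le f(r)/2\qquad\text{for }r\ge Kh,\ t\in[0,h].
\end{equation}
Set $I=[0,\tau h]$, $h'=(e^{\tau h}-1)/\tau$ and $r_0=-\log(1-Kh')$, so that $h\le h'\le2h$ and $Kh\le r_0\le3Kh$. For $t\in I$, write $\zeta_t=A_t+B_t-\a N$ with the independent processes
$$A_t=N^{1/\a}\int_{-r_0}^tf(t-s)\,dL_s,\qquad B_t=N^{1/\a}\int_{-\infty}^{-r_0}f(t-s)\,dL_s.$$

\smallskip
\noindent\emph{The remote past.} The kernel $f$ is smooth on $[r_0,\infty)$, with exponentially decaying derivatives. So $B$ is continuously differentiable, and $\dot B$ is obtained by replacing $f$ with $f'$. Set $V=\int_I|\dot B_t|\,dt$. We claim that
\begin{equation}\label{B}
\E\big[V^k\,\Un_{\{B_0+V>y\}}\big]\le C\tau^kN^{-1/2}e^{N-y},\qquad k\in\{0,2\},\ y\in\R.
\end{equation}
By \eqref{ker} and \eqref{K}, for $r\ge r_0$ and $t\in I$ the quantities $f(r)\pm3hf'(r+t)$ are positive, and
$$\big(f(r)\pm3hf'(r+t)\big)^\a=p(r)\pm3hp'(r)+O\big(h^2p(r)m(r)^2\big).$$
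Integrating and using \eqref{h}, we get
\begin{equation}\label{int}
\int_{r_0}^\infty\big(f(r)\pm3hf'(r+t)\big)^\a dr\le1+3hp(r_0)+Ch^2\int_h^\infty pm^2\,dr\le1+\frac CN.
\end{equation}
Now realize $L$ as the sum of two independent L\'evy processes with Laplace exponent $z^\a/2$. Accordingly, $B=B^1+B^2$ and $V\le V^1+V^2$. By \eqref{Lap} and \eqref{int}, we have $\E[\exp(B^1_0\pm3h\dot B^1_t)]\le Ce^{N/2}$ for $t\in I$. Since $3V^1/\tau$ is the average of $3h|\dot B^1_t|$ over $I$, Jensen's inequality gives
$$\E\big[\exp(B^1_0+3V^1/\tau)\big]\le Ce^{N/2}.$$
The variable $B^2_0$ is independent of $(B^1_0,V^1)$, and Lemma \ref{one} applies to it with some $n\in[N/4,N/2]$. By symmetry between the cases $V^1\ge V^2$ and $V^2\ge V^1$, the left-hand side of \eqref{B} is at most
$$2\,\E\big[(2V^1)^k\,\Un_{\{B^2_0>y-B^1_0-2V^1\}}\big]\le CN^{-1/2}e^{N/2-y}\;\E\big[(V^1)^ke^{B^1_0+2V^1}\big].$$
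Since $(V^1)^ke^{2V^1}\le2\tau^ke^{3V^1/\tau}$, this proves \eqref{B}.

\smallskip
\noindent\emph{The recent past.} In the original time scale, $A$ only involves the increments of $L$ after time $e^{-r_0}=1-Kh'$. By the stationarity of these increments and self-similarity,
$$\{A_t,\,t\in I\}\stackrel{d}{=}\{\Theta\,e^{-Ht}X_{\phi(t)},\,t\in I\},\qquad\phi(t)=K+\frac{e^t-1}{h'},$$
where $\Theta^\a=(1+a)N(h')^{1+a}\le C$ by \eqref{h}. The image $\phi(I)=[K,K+\tau]$ does not depend on $N$. Set
$$A^*=\sup_IA,\qquad\Delta=A^*-\max_{\cG\cap I}A.$$
Lemma \ref{mom} gives $\E[e^{2A^*}]\le C$. Keep $\tau$ fixed and let $N\to\infty$ and $\delta\to0$, with arbitrary translates $\cG$. Then $e^{-Ht}\to1$ uniformly on $I$, and the finite sets $\phi(\cG\cap I)$ become dense in $[K,K+\tau]$. Since $X$ is continuous in probability, its maximum over these sets converges in probability to $\sup_{[K,K+\tau]}X$. Hence $\Delta\to0$ in probability, and $\E[e^{A^*}\Un_{\{\Delta>\eta\}}]\to0$ by the Cauchy-Schwarz inequality.

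\smallskip
\noindent\emph{Conclusion.} We have
$$\sup_I\zeta\le A^*+B_0+V-\a N\qquad\text{and}\qquad\sup_I\zeta-\max_{\cG\cap I}\zeta\le\Delta+V.$$
Conditioning on $A$ and using \eqref{B} with $k=0$ and $\tau=1$ proves (i). On the event in (ii), we have $B_0+V>y+\a N-A^*$, and moreover $V>\eta$ or $\Delta>\eta$. By \eqref{B}, its probability is at most
$$C\pi_Ne^{-y}\Big(\tau^2\eta^{-2}\,\E[e^{A^*}]+\E[e^{A^*}\Un_{\{\Delta>\eta\}}]\Big).$$
The last expectation is smaller than $\tau^2$ for $N\ge N_0$ and $\delta\le\delta_0$.
\end{proof}

\subsection{End of the proof}

For $R\ge1$, $\delta>0$ and $y\in\R$, set $I_R=[-R/\sqrt N,R/\sqrt N]$, $\cG_R=\delta h\Z\cap I_R$ and
$$P_N(R,\delta,y)=\Pb\Big[\max_{t\in\cG_R}\{\zeta_t-v(t)\}>y\Big],\qquad q_\delta=\Pb[W_{j\delta}\le0\ \forall j\in\Z].$$

\begin{lemma}\label{grid}
As $N\to\infty$, one has $P_N(R,\delta,y)/\Pi_N\to e^{-y}\ell(R,\delta)$, where
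$$\ell(R,\delta)=\begin{cases}\displaystyle\frac{q_\delta}{\delta}\int_{-R}^Re^{-bs^2/2}\,ds&\text{if }a\le1,\\[10pt]\displaystyle\E\Big[\max_{s\in\delta\Z,\,|s|\le R}e^{W_s-bs^2/2}\Big]&\text{if }a>1.\end{cases}$$
\end{lemma}

\begin{proof}
For $s\ne t$ the variable $\zeta_s-\zeta_t$ is stable and non-degenerate, so the maximum is a.s.\ attained at a single point. Therefore
\begin{equation}\label{arg}
P_N(R,\delta,y)=\sum_{t\in\cG_R}\Pb\big[\zeta_t>y+v(t),\ \zeta_s-\zeta_t\le v(s)-v(t)\ \forall s\in\cG_R\big].
\end{equation}

Suppose $a>1$. Then $\Pi_N=\pi_N$ and $\cG_R=hF$, with the fixed finite set $F=\delta\Z\cap[-R,R]$. By stationarity, \eqref{v} and Lemma \ref{LLT}, the limit is
$$e^{-y}\sum_{t\in F}e^{-bt^2/2}\,\Pb\big[W_{s-t}\le b(s^2-t^2)/2\ \ \forall s\in F\big].$$
Under $e^{W_t}\cdot\Pb$ the variable $Z$ is shifted by $\sigma t$, so that $(W_s-W_t)_s$ has the law of $(W_{s-t})_s$ under $\Pb$. The term indexed by $t$ is thus the expectation of $e^{W_t-bt^2/2}$ on the event that $t$ maximizes $W_s-bs^2/2$ over $F$. The sum equals $\ell(R,\delta)$.

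Suppose $a\le1$, so that $h\sqrt N\to0$. Fix an integer $k\ge1/\delta$. Let $E_t$ be the event in \eqref{arg}, with $s$ ranging over $\{t+j\delta h,\,|j|\le k\}$ instead of $\cG_R$. By \eqref{v}, we have $v(t)-bNt^2/2\to0$ and $v(t+j\delta h)-v(t)\to0$, uniformly in $t\in I_R$. Since Lemma \ref{LLT} allows arbitrary convergent thresholds, it gives, uniformly in $t\in I_R$,
$$\Pb[E_t]=\pi_Ne^{-y}\big(e^{-bNt^2/2}\,q_{\delta,k}+o(1)\big),\qquad q_{\delta,k}=\Pb[W_{j\delta}\le0\ \ \forall\,|j|\le k].$$
Recognizing a Riemann sum with mesh $\delta h\sqrt N$, we get
$$\Pi_N^{-1}\sum_{t\in\cG_R}\Pb[E_t]\;\to\;e^{-y}\,\frac{q_{\delta,k}}{\delta}\int_{-R}^Re^{-bs^2/2}\,ds.$$
We now compare this sum with \eqref{arg}. The $k$ first and the $k$ last points of $\cG_R$ contribute $O(\pi_N)=o(\Pi_N)$ to both. For any other $t$, the event in \eqref{arg} is contained in $E_t$. Since $v\ge0$, the difference of the two probabilities is at most
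$$\sum_{s\in\cG_R,\,|s-t|>k\delta h}\Pb[\zeta_t>y,\ \zeta_s>y]\le C\pi_Ne^{-y}\sum_{j>k}e^{-c(j\delta)^\iota},$$
by Lemma \ref{two}. As $\cG_R$ has $O(1/(h\sqrt N))$ points, we conclude by letting $N\to\infty$ and then $k\to\infty$.
\end{proof}

Set $\ell^*=\sup_{R,\delta}\ell(R,\delta)$. Since $P_N\ge P_N(R,\delta,0)$, we have $\liminf P_N/\Pi_N\ge\ell^*$.

For the upper bound, first cut the complement of $I_R$ into intervals of length $h$. By Lemma \ref{block} (i), stationarity, \eqref{v} and $h\sqrt N\le1$,
$$\Pb\Big[\sup_{t\notin I_R}\{\zeta_t-v(t)\}>0\Big]\le C\pi_N\sum_{j\ge0}e^{-c(R+jh\sqrt N)^2}\le C\,\Pi_N\int_{R-1}^\infty e^{-cs^2}ds.$$
Next fix $\eta\in(0,1]$, and cover $I_R$ by at most $3R/(\tau h\sqrt N)$ subintervals $I$ of length $\tau h$. By \eqref{v}, the oscillation of $v$ on each of them is at most $CR\tau$, which is less than $\eta$ for $\tau$ small. Suppose that $\sup_I(\zeta-v)>0$ and $\max_{\cG_R}(\zeta-v)\le-3\eta$. Then, with $y=\min_Iv\ge0$, we have $\sup_I\zeta>y$ and $\max_{\cG_R\cap I}\zeta\le y-2\eta$. Lemma \ref{block} (ii) and Lemma \ref{grid} now give, for all $\delta\le\delta_0(\tau,\eta)$,
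$$\limsup_{N\to\infty}\frac{P_N}{\Pi_N}\le e^{3\eta}\,\ell(R,\delta)+CR\tau\eta^{-2}+C\int_{R-1}^\infty e^{-cs^2}ds.$$
In particular $\ell^*<\infty$. Letting successively $\delta\to0$, $\tau\to0$, $\eta\to0$ and $R\to\infty$, we obtain
\begin{equation}\label{sand}
\ell^*\le\liminf_{N\to\infty}\frac{P_N}{\Pi_N}\le\limsup_{N\to\infty}\frac{P_N}{\Pi_N}\le\liminf_{R\to\infty}\,\liminf_{\delta\to0}\,\ell(R,\delta)\le\ell^*.
\end{equation}
Hence $P_N/\Pi_N\to\ell^*$, and it remains to identify $\ell^*$.

If $a\le1$, \eqref{sand} shows that $q_\delta/\delta$ converges as $\delta\to0$ to the finite number $\cH=\sup_{\delta>0}q_\delta/\delta$, and that $\ell^*=\cH\sqrt{2\pi/b}$. Moreover $\cH>0$, because Lemma \ref{two} gives $q_\delta\ge1-C\sum_{j\ge1}e^{-c(j\delta)^\iota}>0$ for large $\delta$. Thus
$$P_N\;\sim\;\frac{\cH\,e^{-(\a-1)N}}{hN\sqrt{(\a-1)(1+a)(\gamma\a-1)}}.$$
For $a<1$ this is (a). For $a=1$ we have $q_\delta=\Pb[|Z|\le\sigma\delta/2]$, so that $\cH=\sigma/\sqrt{2\pi}$, and this is (b). Finally, if $a>1$, monotone convergence gives
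$$\ell^*=\E\Big[\sup_{s\in\R}e^{\sigma Zs-(\sigma^2+b)s^2/2}\Big]=\sqrt{1+\frac{\sigma^2}{b}}=\sqrt{\frac{\a(\a\beta\gamma-\beta-\gamma+1)}{(\a\beta-1)(\gamma\a-1)}}.$$
Multiplying by $\Pi_N=\pi_N$ yields (c).
\qed

\begin{remark}\label{rem}
(a) For $\beta=0$ and $\gamma=1$, one has $(\a-1)N=x$ and, classically, $\Pb[\M>x]=e^{-x}$, see Corollary VII.2 in \cite{Ber}. Comparing with Theorem A (a) gives $\cH_{\a,0}=\a-1$. Since this constant does not depend on $\gamma$, we recover \eqref{known} for every $\gamma$.

\smallskip
(b) For $\a=2$ and $|\beta|<1/2$, formula \eqref{W} gives $W_t=\sqrt{2c_\beta}\,B^H_t-c_\beta|t|^{2H}$, where $B^H$ is a standard fractional Brownian motion and
$$c_\beta=\frac{\Gamma(\beta+1)^2}{\Gamma(2\beta+2)\cos(\pi\beta)}.$$
By Proposition 4 in \cite{DY}, $\cH_{2,\beta}$ is $c_\beta^{1/(2\beta+1)}$ times the Pickands constant of index $2\beta+1$. For $\a=2$, the constants of Theorem A agree with those obtained from Theorem 2.1 in \cite{DHL}. The values printed in Remark 8 (b) of \cite{PS} differ from ours, by the factor $(2\beta+1)^{-2\beta/(2\beta+1)}$ for $\beta<1/2$ and by the factor $2$ for $\beta>1/2$.
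\end{remark}

\section{Proof of Theorem B}

\subsection{The case $\beta\ge0$}

We use the following result, see \cite{RS} and Theorem 10.5.1 in \cite{ST}. If $\a<2$ and $(k_t)$ is a countable family of non-negative functions in $L^\a(\R_+)$ such that $\sup_t|\int k_t\,dL|<\infty$ a.s., then
\begin{equation}\label{RS}
y^\a\,\Pb\Big[\sup_t\int k_t\,dL>y\Big]\;\to\;c_{\a,\rho}\int_0^\infty\sup_tk_t(s)^\a\,ds,\qquad y\to\infty.
\end{equation}
For $\a=1$, we only use it when $L$ is a multiple of the symmetric Cauchy process.

Take $k_t(s)=(t-s)_+^\beta/(1+t^\kappa)$. The boundedness assumption holds because $|X_t|\le t^\beta\sup_{[0,t]}|L|$ and $t^{-\gamma}L_t\to0$ a.s.\ at infinity, by Proposition 48.10 in \cite{Sato}. For $\a=1$, the linear drift of $L$ adds to $\int k_t\,dL$ a bounded deterministic function of $t$, which does not affect \eqref{RS}. By self-similarity,
$$\Pb[\M>x]=\Pb\Big[\sup_{t\ge0}\frac{X_t}{1+t^\kappa}>x^{H'/\kappa}\Big]\;\sim\;c_{\a,\rho}\,x^{\frac{1-\gamma\a}{\kappa}}\int_0^\infty\omega(s)^\a\,ds,$$
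where $\omega(s)=\sup_{t>s}k_t(s)$.

If $\beta>0$, this supremum is attained at the only critical point $t$, given by $s=t(\gamma-\beta t^{-\kappa})/\kappa$. This relation is an increasing bijection between $t>(\beta/\gamma)^{1/\kappa}$ and $s>0$. In the variable $w=t^{-\kappa}\in(0,\gamma/\beta)$ we have
$$\omega(s)=(\beta/\kappa)^\beta\,w^{\gamma/\kappa}(1+w)^{\beta-1},\qquad\Big|\frac{ds}{dw}\Big|=\kappa^{-2}\,w^{-1-1/\kappa}\big(\gamma+\beta(\kappa-1)w\big).$$
These formulas also hold for $\beta=0$, with $t=s$. They give $\int_0^\infty\omega^\a\,ds=\mathcal K$.

\subsection{The case $\beta<0$}

Let $J$ be the compound Poisson process formed by the jumps of $L$ larger than one, and let $T$ be its first jump time. Choose rational times $t_n>T$ decreasing to $T$, as measurable functions of $T$. The process $\int_0^t(t-s)^\beta\,d(L-J)_s$ is continuous in probability and independent of $J$, so its values at the times $t_n$ form a tight sequence. On the other hand, $\int_0^{t_n}(t_n-s)^\beta\,dJ_s\ge(t_n-T)^\beta\to\infty$. Hence $X_{t_n}\to\infty$ in probability, and $\M=\infty$ a.s.
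\qed

\section{Proof of Theorem C}

Here $\beta=1$, so that $H=1+1/\a<\kappa=1+\gamma$. Let $\vartheta$ be the exponent in the statement. By Theorem C in \cite{PS}, which is the case $\mu\ge0$, we may assume $\mu<0$. The lower bound then follows from the case $\mu=0$, and we have to show that
$$F(\eps)=\Pb\big[X_t\le\eps+|\mu|t^\kappa\ \ \forall t\in[0,1]\big]\le C\eps^\vartheta.$$
As in \cite{PS}, we apply the strong Markov property at a passage time. We use it here to derive a self-improving inequality for $F$.

Let $T=\inf\{t\ge0,\ X_t>\eps\}$. The case $\mu=0$, which is Theorem A in \cite{PSInt}, and self-similarity give
\begin{equation}\label{T}
\Pb[T>r]\le C\eps^\vartheta r^{-H\vartheta},\qquad r,\eps>0.
\end{equation}
We have $X_T=\eps$, and $L_T\ge0$ by right-continuity. Therefore $X_{T+t}\ge\eps+\widetilde X_t$ for all $t\ge0$, where $\widetilde X_t=\int_0^t(L_{T+s}-L_T)\,ds$ is a copy of $X$ independent of $T$. On $\{T\le1/2\}$, the event defining $F(\eps)$ thus implies
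$$\widetilde X_t\le|\mu|(T+t)^\kappa\le CT^\kappa+2^{\kappa-H}|\mu|t^\kappa,\qquad t\in[0,1/2],$$
where the second inequality uses $2^{\kappa-H}>1$. The process $2^H\widetilde X_{t/2}$ has the law of $X$. Together with \eqref{T}, this gives
\begin{equation}\label{rec}
F(\eps)\le C\eps^\vartheta+\E[F(CT^\kappa)],\qquad\eps>0.
\end{equation}

Next, the event $\{n^HX_{1/n}>1\text{ infinitely often}\}$ has probability at least $\Pb[X_1>1]>0$, hence probability one by Blumenthal's zero-one law. Since $\kappa>H$, it follows that $F(0+)=0$. Consequently, for every $\eta>0$,
$$K_\eta=\sup_{\eps>0}\,\eps^{-\vartheta}(F(\eps)-\eta)^+<\infty,$$
and $F(CT^\kappa)\le\eta+\min(1,CK_\eta T^{\kappa\vartheta})$. By \eqref{T} and $H<\kappa$, for every $K\ge0$ we have
$$\E[\min(1,KT^{\kappa\vartheta})]=\int_0^1\Pb[KT^{\kappa\vartheta}>w]\,dw\le C\eps^\vartheta K^{H/\kappa}\int_0^1w^{-H/\kappa}\,dw\le C\eps^\vartheta K^{H/\kappa}.$$
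Inserting this in \eqref{rec} yields $K_\eta\le C+CK_\eta^{H/\kappa}$, with $C$ independent of $\eta$. Since $H/\kappa<1$, the numbers $K_\eta$ are bounded, and letting $\eta\to0$ gives $F(\eps)\le C\eps^\vartheta$.
\qed

\begin{thebibliography}{99}

\bibitem{A96} J.~M.~P.~Albin. Extremes for smooth non-anticipating moving averages of totally skewed $\a$-stable motion. Preprint, Chalmers University of Technology and G\"oteborg University, 1996.

\bibitem{A98} J.~M.~P.~Albin. On extremal theory for self-similar processes. {\em Ann. Probab.} {\bf 26}, 743--793, 1998.

\bibitem{A99} J.~M.~P.~Albin. Extremes of totally skewed $\a$-stable processes. {\em Stochastic Process. Appl.} {\bf 79}, 185--212, 1999.

\bibitem{AC} J.~M.~P.~Albin and H.~Choi. A new proof of an old result by Pickands. {\em Electron. Commun. Probab.} {\bf 15}, 339--345, 2010.

\bibitem{AS} F.~Aurzada and T.~Simon. Persistence probabilities and exponents. In {\em L\'evy Matters V}, Lecture Notes in Math. {\bf 2149}, Springer, 2015. arXiv:1203.6554.

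\bibitem{Ber} J.~Bertoin. {\em L\'evy Processes.} Cambridge University Press, 1996.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. {\em Regular Variation.} Cambridge University Press, 1987.

\bibitem{DEH} K.~D\c{e}bicki, S.~Engelke and E.~Hashorva. Generalized Pickands constants and stationary max-stable processes. {\em Extremes} {\bf 20}, 2017. arXiv:1602.01613.

\bibitem{DHL} K.~D\c{e}bicki, E.~Hashorva and P.~Liu. Extremes of Gaussian random fields with regularly varying dependence structure. {\em Extremes} {\bf 20}, 2017. arXiv:1605.08946.

\bibitem{DY} A.~B.~Dieker and B.~Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. {\em Bernoulli} {\bf 20}, 1600--1619, 2014.

\bibitem{HP} J.~H\"usler and V.~Piterbarg. Extremes of a certain class of Gaussian processes. {\em Stochastic Process. Appl.} {\bf 83}, 257--271, 1999.

\bibitem{IH} I.~A.~Ibragimov and R.~Z.~Has'minskii. {\em Statistical Estimation: Asymptotic Theory.} Springer, 1981.

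\bibitem{Pic} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. {\em Trans. Amer. Math. Soc.} {\bf 145}, 51--73, 1969.

\bibitem{PSInt} C.~Profeta and T.~Simon. Persistence of integrated stable processes. {\em Probab. Theory Related Fields} {\bf 162}, 463--485, 2015.

\bibitem{PS} C.~Profeta and T.~Simon. Cram\'er's estimate for stable processes with power drift. {\em Electron. J. Probab.} {\bf 24}, no.~17, 1--21, 2019. Statements are quoted from the preprint version arXiv:1806.00745 of June 2018.

\bibitem{RS} J.~Rosi\'nski and G.~Samorodnitsky. Distributions of subadditive functionals of sample paths of infinitely divisible processes. {\em Ann. Probab.} {\bf 21}, 996--1014, 1993.

\bibitem{ST} G.~Samorodnitsky and M.~S.~Taqqu. {\em Stable Non-Gaussian Random Processes.} Chapman \& Hall, 1994.

\bibitem{Sato} K.~Sato. {\em L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press, 1999.

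\end{thebibliography}

\end{document}
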